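\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\ra{\rangle}
\def\la{\langle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Entanglement Entropy and Eigenstate Typicality on All Subsystems of Free Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single typical excited eigenstate of translation-invariant free fermions has, to leading order, the ensemble-averaged entanglement entropy across all $2^V$ bipartitions of its $V$ sites at once. The subsystem may have any size and shape, and may be chosen with full knowledge of the state. We further show that a subsystem of $V_A$ sites is thermal in trace distance if and only if $V_A\ll\sqrt V$, and has the thermal entropy per site if and only if $V_A\ll V$, again for all subsystems simultaneously. By position-momentum duality, one random partition gives a volume law for every plane-wave eigenstate at partial filling, with no exceptions.
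\end{abstract}
\maketitle

\textit{Introduction} --The reduced density matrix (RDM) of an excited eigenstate, and its entanglement entropy (EE), show how much of statistical mechanics is contained in one pure state \cite{Deutsch,Srednicki,Bianchi}. Translation-invariant free fermions are the standard solvable case \cite{Storms}. Lai and Yang \cite{LaiYang} argued from a position-momentum duality that their typical excited states obey a volume law. They also argued, by coarse graining momentum space, that the correlation matrix of a subsystem becomes thermal when its linear size is small in all directions, and called this eigenstate typicality. The argument was developed further in Refs.~\cite{Riddell,Tian}. At infinite temperature, Vidmar \textit{et al.} \cite{Vidmar} proved that the average EE of $V_A$ out of $V$ sites falls short of $V_A\ln2$ by an amount of order $V_A^2/V$, and that the EE of a given region fluctuates little between eigenstates. Recently the particle number of any region was shown to concentrate in every eigenstate of the nearest-neighbor model \cite{Benoist}.

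In these results on the RDM and EE, the subsystem is fixed first and the state is drawn afterwards. They leave open whether \emph{one} eigenstate is typical on \emph{all} subsystems. A union bound does not decide this. A deviation $\delta V$ of the EE of a given subsystem has probability at most $e^{-c\delta^2V}$, but there are $2^V$ subsystems, as many as there are eigenstates. In mathematical terms the question concerns the spectra of all submatrices of a random partial Fourier matrix. Limit laws at $V_A\propto V$ are known when the subsystem is independent of the state \cite{Farrell,Kunisky}. The restricted isometry property \cite{CandesTao,RV08} does hold for all subsystems at once, but it requires $V_A\ll V$.

In the present work we answer this question in any dimension and at any nonzero temperature. (i) A typical eigenstate has the average EE across \emph{every} bipartition, up to a vanishing relative error. The distribution of its single-particle entanglement spectrum is self-averaging for all macroscopic subsystems as well. (ii) Its relative entropy from the thermal state is of order $V_A^2/V$ on \emph{every} subsystem above polylogarithmic size. This fixes the thresholds for eigenstate typicality and shows that they do not depend on shape. (iii) Dually, one random partition is typical for \emph{every} plane-wave eigenstate. Result (i) is the main one. We prove it by showing that a very noisy picture of the subsystem already determines how the spectrum responds to each momentum mode, although it reveals almost nothing about the state.

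\textit{Position-Momentum Duality} --Consider a periodic lattice with sides $L_1,\dots,L_d$ and $V=\prod_jL_j$ sites, with $d$ fixed and $V\to\infty$. Let $H=\sum_k\epsilon_kc_k^\dagger c_k$, where $\epsilon_k$ is a fixed continuous periodic function. By an eigenstate we mean a plane-wave Slater determinant, labeled by its occupations $n=(n_k)$. A subsystem $A$ is any set of $V_A$ sites. With $\la x|k\ra=e^{ik\cdot x}/\sqrt V$, define
\begin{equation}
R=\sum_{x\in A}|x\ra\la x|,\qquad P=\sum_kn_k|k\ra\la k| .
\end{equation}
The RDM $\rho_A$ is Gaussian, with correlation matrix $M=RPR$ regarded as a $V_A\times V_A$ matrix \cite{Peschel}. The EE is
\begin{equation}
S_A=\Tr h(M),\quad h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda),
\end{equation}
and is the same for $A$ and its complement. The duality \cite{HuangArovas,LeeYeQi,LaiYang} states that $RPR$ and $PRP$ have the same nonzero eigenvalues.

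We draw eigenstates with their Gibbs weights. The $n_k$ are then independent, with means $p_k=1/(e^{\beta\epsilon_k+\alpha}+1)$ for fixed finite $\alpha,\beta$. We use only that $p_k$ is continuous and that $p_*\le p_k\le1-p_*$ for some $p_*>0$, so generalized Gibbs ensembles with these properties are included. Write $\E$ for expectation, $\bar S_A=\E S_A$, and
\begin{equation}
v=\frac1V\sum_kp_k(1-p_k)\ge \frac{p_*}{2}.
\end{equation}
The thermal RDM $\rho_A^{th}$ has correlation matrix $M^{th}=\E M$ and entropy $S_A^{th}$. We denote the operator and Hilbert-Schmidt norms by $\|\cdot\|$ and $\|\cdot\|_2$.

The precise form of (i) is as follows. For every continuous function $\varphi$ on $[0,1]$ and every $\delta>0$ there is $c>0$ such that, for large $V$,
\begin{equation}\label{main}
\Prob\Big[\max_A\big|\Tr\varphi(M)-\E\Tr\varphi(M)\big|>\delta V\Big]\le e^{-cV}.
\end{equation}
Moreover, for any $K,\delta>0$ and large $V$, with probability at least $1-V^{-K}$,
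\begin{equation}\label{relative}
|S_A-\bar S_A|\le\delta\,\bar S_A\quad\text{for all }A .
\end{equation}
The next two sections prove Eq.~(\ref{main}). We then turn to (ii), which is needed for Eq.~(\ref{relative}).

\textit{Decoupling the eigenstate from the subsystem} --Since $\Tr M^m=\Tr(RP)^m$, we study powers of $RP$. The relevant matrix elements are the \emph{mixed} ones, $X_{kx}=\la k|X|x\ra$, with a momentum on the left and a position on the right. Put $\|X\|_4^4=\sum_{k,x}|X_{kx}|^4$ and
\begin{equation}
f_m=\frac1V\,\E\max_A\|(RP)^m\|_4^4,\qquad F_m=\max_{0\le j<m}f_j .
\end{equation}
Then $f_m\le1$ and $f_0=1/V$. If $f_m$ is small, no choice of $A$ lets $(RP)^m$ map a finite fraction of the sites onto sharp momenta.

We need three elementary facts. First, if $\|U\|\le1$, the array $|\la i|U|j\ra|^2$ between any two orthonormal bases has row and column sums at most one. We call such arrays substochastic. Their products are substochastic, and they have operator norm at most one by the Schur test.

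Second, a \emph{noisy copy} of $R$ is $R+\sigma Z$, where $Z$ is diagonal in position with independent standard Gaussian entries. A noisy copy of $P$ is defined in the same way in momentum space. Every copy uses fresh noise. Suppose that some factors of a product are replaced by noisy copies. The change in a matrix element $\la a|\cdots|b\ra$ is a sum over the nonempty sets of factors at which the noise is selected. These terms are orthogonal under the noise average, and a set of $s$ factors contributes
\begin{equation}\label{noise}
\sigma^{2s}\sum_{i_1,\dots,i_s}|\la a|U_0|i_1\ra|^2|\la i_1|U_1|i_2\ra|^2\cdots|\la i_s|U_s|b\ra|^2
\end{equation}
to the mean square change. Here $U_0,\dots,U_s$ are the stretches of the original product between the selected factors. The index $i_r$ is a position for a factor $R$ and a momentum for a factor $P$.

Third, a variable in $\{0,1\}$ has variance at most $1/4$. By the Gaussian channel bound \cite{Cover}, each additional noisy copy therefore raises the mutual information $I$ between the observations and $n$ by at most
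\begin{equation}\label{channel}
\frac V2\ln\Big(1+\frac1{4\sigma^2}\Big)\le\frac{V}{8\sigma^2}.
\end{equation}

\textbf{Lemma 1.} \emph{Let $(n,A,Y)$ have any joint distribution in which $n$ has the Gibbs weights and $I(n;Y)\le\theta V$. Let $B$ be an operator determined by $Y$, with $\|B\|\le1$. For $m\ge1$ put $\Phi(n)=\Tr B(RP)^m$, and let $n'$ be a copy of $n$ independent of $(n,A,Y)$. Then for every $\sigma>0$,}
\begin{equation}\label{decouple}
\frac{|\E\Phi(n)-\E\Phi(n')|}{V}\le2^m\sqrt{\theta+\frac m{\sigma^2}}+C_{m,\sigma}F_m^{1/4},
\end{equation}
\emph{where $C_{m,\sigma}$ depends only on $m$, $\sigma$ and $p_*$.}

Note that the dependence of $A$ on $n$ is unrestricted. To prove the lemma we interpolate between $n'$ and $n$. Let $\Omega$ contain each momentum with probability $t$, independently of everything else. Set $\eta_k=n_k$ for $k\in\Omega$ and $\eta_k=n'_k$ otherwise. For each $t$, the state $\eta$ has the Gibbs weights. Let $\partial_k\Phi$ be the value of $\Phi(\eta)$ at $\eta_k=1$ minus its value at $\eta_k=0$. Differentiating $\E\Phi(\eta)$ in $t$ and averaging over $n'_k$ gives
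\begin{equation}\label{interp}
\E\Phi(n)-\E\Phi(n')=\int_0^1\!dt\sum_k\E\big[(n_k-p_k)\,\partial_k\Phi\big].
\end{equation}

Let $\eta^{(k)}$ be $\eta$ with mode $k$ emptied. Filling this mode adds $|k\ra\la k|$ to each of the $m$ factors $P$. Expanding, we find that $\partial_k\Phi$ is a sum of $2^m-1$ products, each of at most $m$ numbers $G_k(\eta^{(k)})$ of the form
\begin{equation}\label{G}
G_k(\eta)=\la k|(RP)^{j_1}B'(RP)^{j_2}R|k\ra,\qquad j_1+j_2<m .
\end{equation}
Here $B'$ is $B$ or the identity, and $P$ belongs to the state in the argument. The list of products does not depend on $k$, and $|G_k|\le1$.

Now let $Y'$ consist of $m$ noisy copies of $R$. Define $\hat G_k$ by substituting a different copy for each factor $R$ in Eq.~(\ref{G}), and apply Eq.~(\ref{noise}) with $a=b=k$. The operator $B'$ lies in only one stretch, so at least one of the two end stretches is free of it. That stretch is either $U_0=(RP)^j$ or $U_s=(PR)^j$, with $j<m$. After summing over $k$, the contribution is thus
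\begin{equation}
\sigma^{2s}\sum_{k,x}|\la k|(RP)^j|x\ra|^2\,\Gamma_{xk}\le\sigma^{2s}\|(RP)^j\|_4^2\sqrt V .
\end{equation}
We used the Cauchy-Schwarz inequality and the fact that the remaining array $\Gamma$ is substochastic. Summing over the sets of factors and taking expectations yields
\begin{equation}\label{Gerr}
\frac1V\sum_k\E|\hat G_k(\eta)-G_k(\eta)|^2\le(1+\sigma^2)^mF_m^{1/2}.
\end{equation}

The event that $k\notin\Omega$ and $n'_k=0$ has probability at least $p_*(1-t)$. It is independent of $A$, $Y$, $Y'$ and the other components of $\eta$, and on it $\eta=\eta^{(k)}$. Hence Eq.~(\ref{Gerr}) also holds with $\eta^{(k)}$ in the $k$th term, if its right side is divided by $p_*(1-t)$. Project each $\hat G_k(\eta^{(k)})$ onto the unit disk, which cannot increase its error, and insert the results into the expansion of $\partial_k\Phi$. This gives an estimate $\hat\Phi_k$ with $|\hat\Phi_k|\le2^m$ and
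\begin{equation}
\frac1V\sum_k\E|\hat\Phi_k-\partial_k\Phi|\le m2^m\bigg[\frac{(1+\sigma^2)^mF_m^{1/2}}{p_*(1-t)}\bigg]^{1/2}.
\end{equation}
The right side is integrable in $t$. Replacing $\partial_k\Phi$ by $\hat\Phi_k$ in Eq.~(\ref{interp}) thus costs only the last term of Eq.~(\ref{decouple}).

The estimate $\hat\Phi_k$ does not use $A$ directly. It is a function of $\mathcal Y=(Y,Y')$, of $n'$, of the set $\Omega\setminus k$, and of the occupations $n_{\Omega\setminus k}$ on that set. Define
\begin{equation}
I_k(t)=I\big(n_k;\mathcal Y\,\big|\,\Omega\setminus k,\,n_{\Omega\setminus k}\big).
\end{equation}
The occupations are independent and $n'$ is independent of everything else. So $I_k(t)$ is the entire information that the arguments of $\hat\Phi_k$ carry about $n_k$. Pinsker's inequality gives
\begin{equation}\label{pinsker}
\big|\E[(n_k-p_k)\hat\Phi_k]\big|\le2^m\sqrt{I_k(t)/2}.
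\end{equation}
By the chain rule, the $t$ derivative of $I(n_\Omega;\mathcal Y|\Omega)$ is $\sum_kI_k(t)$. Together with Eq.~(\ref{channel}) this shows
\begin{equation}\label{area}
\int_0^1\!dt\sum_kI_k(t)=I(n;\mathcal Y)\le\Big(\theta+\frac m{8\sigma^2}\Big)V .
\end{equation}
Summing Eq.~(\ref{pinsker}) over $k$, integrating over $t$, and applying the Cauchy-Schwarz inequality gives the first term of Eq.~(\ref{decouple}). This proves Lemma 1.

Several ingredients here are borrowed. Bounding the bias of an adaptive choice by mutual information is due to Russo and Zou \cite{RussoZou}, and Eq.~(\ref{area}) is the area theorem of coding theory \cite{Ashikhmin}. Gradients of low complexity are central to Ref.~\cite{ChatterjeeDembo}, and Gaussian observations are used to decompose measures in Refs.~\cite{Eldan,ElAlaoui}.

\textit{Delocalization between position and momentum} --Lemma 1 is useful only if $F_m$ is small. We now show that the lemma itself supplies this, by induction on $m$.

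\textbf{Lemma 2.} \emph{For every fixed $m$, $f_m\to0$ as $V\to\infty$.}

We know that $f_0\to0$. Assume $F_m\to0$ for some $m\ge1$. Let $A=A(n)$ maximize $\|X\|_4$, where $X=(RP)^m$. Fix $\sigma$, and let $Y$ consist of $m$ noisy copies of $R$ and $m$ noisy copies of $P$. By Eq.~(\ref{channel}) we may take $\theta=m/(4\sigma^2)$. Let $\hat X$ be the product obtained from $X$ by substituting these copies. It is a function of $Y$.

We first show that $\hat X$ reproduces the large mixed elements of $X$. Let $e_{kx}$ be the noise average of $|\hat X_{kx}-X_{kx}|^2$. By Eq.~(\ref{noise}), the array $e$ is a weighted sum of products of substochastic arrays. Each chain of indices $k,i_1,\dots,i_s,x$ starts at a momentum and ends at a position, so some link leads from a momentum to a position. The stretch on that link is $(RP)^j$, with $j<m$ because $s\ge1$. Taking this link in Hilbert-Schmidt norm and the others in operator norm, we get
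\begin{equation}
\|e\|_2\le(1+\sigma^2)^{2m}\max_{j<m}\|(RP)^j\|_4^2 .
\end{equation}
A multilinear polynomial $Q$ of degree at most $2m$ in independent standard Gaussians obeys $\E|Q|^4\le9^{2m}(\E|Q|^2)^2$ \cite{ODonnell}. Therefore
\begin{equation}\label{Xerr}
\E\|\hat X-X\|_4^4\le9^{2m}m(1+\sigma^2)^{4m}F_mV=o(V).
\end{equation}

Next we build a test operator from $Y$. Put
\begin{gather}
b_{kx}=X_{kx}^*|X_{kx}|^2,\qquad \hat b_{kx}=\E[b_{kx}|Y],\nonumber\\
B=\sum_{k,x}\hat b_{kx}|x\ra\la k| .
\end{gather}
The array $|b_{kx}|\le|X_{kx}|^2$ is substochastic, hence so is $|\hat b_{kx}|$, and $\|B\|\le1$. By Jensen's inequality,
\begin{equation}\label{b43}
\E\sum_{k,x}|\hat b_{kx}|^{4/3}\le\E\sum_{k,x}|b_{kx}|^{4/3}=Vf_m\le V.
\end{equation}
Since $b-\hat b$ has zero mean given $Y$,
\begin{equation}\label{test}
Vf_m-\E\Tr BX=\E\sum_{k,x}(X-\hat X)_{kx}(b-\hat b)_{kx}=o(V),
\end{equation}
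where the last step uses H\"older's inequality with Eqs.~(\ref{Xerr}) and (\ref{b43}).

Lemma 1 now lets us replace $n$ by an independent state in $\E\Tr BX$. Let $\bar X$ be the Gibbs average of $(RP)^m$ at fixed $A$. Equations (\ref{decouple}), (\ref{b43}), (\ref{test}) and H\"older's inequality give
\begin{equation}\label{fm}
f_m\le2^m\sqrt{\frac{5m}{4\sigma^2}}+V^{-1/4}\max_A\|\bar X\|_4+o(1).
\end{equation}

It remains to bound $\bar X$, and here the continuity of $p_k$ enters. Let $q$ be the smallest nonzero momentum along the longest side. That side has length at least $V^{1/d}$, so $\omega=\max_k|p_{k+q}-p_k|\to0$. The unitary $W=\sum_xe^{iq\cdot x}|x\ra\la x|$ commutes with $R$, and $W^\dagger PW$ is the projector with occupations $n_{k+q}$. These occupations can be coupled to a Gibbs sample from which they differ, on average, at no more than $\omega V$ momenta. Changing the $m$ factors $P$ one at a time gives
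\begin{equation}
\|W^\dagger\bar XW-\bar X\|_2\le m\sqrt{\omega V}.
\end{equation}
The array $a_{kx}=|\bar X_{kx}|$ therefore changes by at most $m\sqrt{\omega V}$ in Hilbert-Schmidt norm under $k\to k+q$.

For a fixed integer $J$, let $\tilde a_{kx}=J^{-1}\sum_{j=0}^{J-1}a_{k+jq,x}$. For large $V$ these $J$ momenta are distinct. Each column of $a$ has norm at most one, so $\tilde a_{kx}\le J^{-1/2}$ and $\|\tilde a\|_4^4\le V/J$. All entries lie in $[0,1]$, so $\|a-\tilde a\|_4^4\le\|a-\tilde a\|_2^2\le J^2m^2\omega V$. Thus, for every $A$,
\begin{equation}
V^{-1/4}\|\bar X\|_4\le J^{-1/4}+(J^2m^2\omega)^{1/4}.
\end{equation}
Insert this in Eq.~(\ref{fm}), let $V\to\infty$, and then let $J,\sigma\to\infty$. We obtain $f_m\to0$, which proves Lemma 2.

We can now derive Eq.~(\ref{main}). Apply Lemma 1 with $Y$ constant, $\theta=0$, $B=1$, and with $A=A(n)$ chosen to maximize $\Tr M^m-\E\Tr M^m$. By Lemma 2, and since $\sigma$ is arbitrary, the expectation of this maximum is $o(V)$. The same holds with the opposite sign. Both maxima are nonnegative, as the empty set shows. Hence
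\begin{equation}
\E\max_A|\Tr M^m-\E\Tr M^m|=o(V).
\end{equation}
Flipping one $n_k$ changes this maximum by at most $m$. By McDiarmid's inequality \cite{McDiarmid}, it exceeds its mean by $\delta V$ with probability at most $e^{-2\delta^2V/m^2}$. This proves Eq.~(\ref{main}) for polynomials, and uniform approximation on $[0,1]$ extends it to all continuous $\varphi$. In particular it covers every R\'enyi entropy of positive order, and the mutual information of every pair of regions.

\textit{Eigenstate typicality for all subsystems} --We now compare $\rho_A$ with the thermal RDM. Let $\Delta_A=\|M-M^{th}\|_2^2$. The precise form of (ii) is that for every $K>0$ there is $C$ such that, for large $V$ and with probability at least $1-V^{-K}$, all nonempty $A$ satisfy
\begin{align}
\Big|\frac{V\Delta_A}{V_A^2}-v\Big|&\le\Big(\frac{C\ln^4V}{V_A}\Big)^{1/6}\quad\text{if }V_A\ge C\ln^4V,\label{large}\\
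\frac{V\Delta_A}{V_A^2}&\le C\ln V .\label{small}
\end{align}
This is an analog of the uniform edge distribution of random Cayley graphs \cite{Konyagin,Li}. Those results assume independent edge variables, whereas our correlations are dependent, so we give a direct proof.

We have $(M-M^{th})_{xy}=g(x-y)$, where
\begin{equation}
g(z)=\frac1V\sum_k(n_k-p_k)e^{ik\cdot z}.
\end{equation}
The variables $w(z)=V|g(z)|^2-v$ have mean zero. If $r_A(z)$ counts the pairs $x,y\in A$ with $x-y=z$, then
\begin{equation}\label{rw}
V\Delta_A-vV_A^2=\sum_zr_A(z)w(z),
\end{equation}
with $0\le r_A\le V_A$ and $\sum_zr_A(z)=V_A^2$. For any fixed real function $r$, the sum $\sum_zr(z)V|g(z)|^2$ is a quadratic form in the independent, centered, bounded variables $n_k-p_k$. Its Hermitian matrix has eigenvalues $r(z)$. The Hanson-Wright inequality \cite{RV13} gives, with an absolute constant $c_0>0$,
\begin{multline}\label{HW}
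\Prob\Big[\Big|\sum_zr(z)w(z)\Big|>u\Big]\\
\le2\exp\Big[-c_0\min\Big(\frac{u^2}{\sum_z r(z)^2},\frac u{\max|r|}\Big)\Big].
\end{multline}
Taking $r$ supported on one point, and a union bound over the points, gives $\max_z|w(z)|=O(\ln V)$ except with probability $2V^{-K-2}$. This proves Eq.~(\ref{small}).

For Eq.~(\ref{large}) we split $r_A$ into a part with few possible values and a part with small entries. Fix $V_A\ge C\ln^4V$ and set
\begin{equation}
\tau=\Big(\frac{C\ln^4V}{V_A}\Big)^{1/6}\le1,\qquad\zeta=\frac{c_0\tau^2}{12(K+4)\ln V}.
\end{equation}
By Fourier inversion, $r_A(z)=V_A\sum_q\mu(q)\cos(q\cdot z)$, where $\mu(q)=|\sum_{x\in A}e^{iq\cdot x}|^2/(VV_A)$ is a probability distribution. Following Maurey's sampling method, as used in Ref.~\cite{RV08}, draw $J=\lceil2\zeta^{-2}\ln(4V)\rceil$ independent momenta from $\mu$ and form $\tilde r(z)=(V_A/J)\sum_j\cos(q_j\cdot z)$. By Hoeffding's inequality, $\max|\tilde r-r_A|\le\zeta V_A$ with probability at least $1/2$. Fix one such choice for each $A$.

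Let $r'=\tilde r$ where $\tilde r\ge2\zeta V_A$, let $r'=0$ elsewhere, and put $r''=r_A-r'$. On the first set $r_A\ge\zeta V_A$, and on the second $r_A<3\zeta V_A$. Consequently
\begin{equation}
0\le r'\le\min(2r_A,V_A),\quad|r''|\le\min(r_A,3\zeta V_A),
\end{equation}
so that $\sum_z r'^2\le2V_A^3$ and $\sum_z r''^2\le3\zeta V_A^3$. At the given size there are at most $V^J$ functions $r'$ and $V^{V_A}$ functions $r''$. Apply Eq.~(\ref{HW}) to all of them with $u=\tau V_A^2/2$. The total probability of failure is at most
\begin{equation}
2V^Je^{-c_0\tau^2V_A/8}+2V^{V_A}e^{-c_0\tau^2V_A/(12\zeta)} .
\end{equation}
The second term is at most $2V^{-K-3}$ by the choice of $\zeta$. So is the first if $C$ is large, because $J=O(\tau^{-4}\ln^3V)$ and $\tau^2V_A=C\tau^{-4}\ln^4V$. Summing over $V_A$ and using Eq.~(\ref{rw}) proves Eq.~(\ref{large}).

To pass to the many-body states, let $D_A$ be the relative entropy of $\rho_A$ with respect to $\rho_A^{th}$, and let $T_A=\frac12\|\rho_A-\rho_A^{th}\|_1$ be their trace distance. For every $n$ and $A$,
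\begin{equation}\label{DT}
2\Delta_A\le D_A\le\frac{2\Delta_A}{p_*},\qquad\frac{\Delta_A}{2+\Delta_A}\le T_A\le\sqrt{\frac{\Delta_A}{p_*}} .
\end{equation}
Indeed, let $\lambda_i,\phi_i$ and $\lambda'_j,\phi'_j$ be the eigenvalues and eigenvectors of $M$ and $M^{th}$. The Gaussian form gives $D_A=\sum_{ij}|\la\phi_i|\phi'_j\ra|^2d(\lambda_i\|\lambda'_j)$, with $d$ the binary relative entropy. The same sum with $(\lambda_i-\lambda_j')^2$ in place of $d$ equals $\Delta_A$. The bounds on $D_A$ follow from $p_*\le\lambda'_j\le1-p_*$ and
\begin{equation}
2(\lambda-\lambda')^2\le d(\lambda\|\lambda')\le\frac{(\lambda-\lambda')^2}{\lambda'(1-\lambda')}.
\end{equation}
The upper bound on $T_A$ is then Pinsker's inequality.

For the lower bound, measure $O=\sum_{x,y\in A}g(x-y)c_x^\dagger c_y$. Its means in the two states differ by $\Delta_A$. By Wick's theorem its variance is at most $\Delta_A/2$ in each. Let $\nu,\nu'$ be the two distributions of outcomes $o$, and let $o_0$ be the midpoint of their means. Then
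\begin{align}
\Delta_A^2&=\Big[\sum_o(o-o_0)(\nu-\nu')\Big]^2\nonumber\\
&\le\sum_o|\nu-\nu'|\sum_o(o-o_0)^2(\nu+\nu')\nonumber\\
&\le2T_A(\Delta_A+\Delta_A^2/2),
\end{align}
which completes Eq.~(\ref{DT}).

Equations (\ref{large}), (\ref{small}) and (\ref{DT}) show that, in a typical eigenstate and along any sequence of subsystems,
\begin{equation}
T_A\to0\iff\frac{V_A}{\sqrt V}\to0,\qquad T_A\to1\iff\frac{V_A}{\sqrt V}\to\infty .
\end{equation}
We remark that the condition of Ref.~\cite{LaiYang}, a small linear size in all directions, is neither necessary nor sufficient in this norm. On an $L\times L\times L$ torus, a line that winds around the whole system is thermal. A cube of side $L^{2/3}$ is asymptotically perfectly distinguishable from the thermal state.

At infinite temperature, where $p_k=p$, the crossover can be computed exactly. The restricted isometry bound of Ref.~\cite{RV08} implies that $\max_{V_A\le V^{2/3}}\|M-p\|\to0$ in probability. Both RDMs are products over the eigenmodes of $M$, with occupation probabilities $\lambda_i$ and $p$. If $V_A/\sqrt V\to y\in(0,\infty)$, Eq.~(\ref{large}) gives $\sum_i(\lambda_i-p)^2\to p(1-p)y^2$. The log-likelihood ratio is then a sum of uniformly small independent terms, with limiting variance $y^2$ and limiting means $\pm y^2/2$ in the two states. It is asymptotically normal, and $T_A$ is the difference between the two probabilities that it is positive. Together with the two limits above, this gives
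\begin{equation}
\max_A\Big|T_A-\operatorname{erf}\Big(\frac{V_A}{\sqrt{8V}}\Big)\Big|\to0\quad\text{in probability}.
\end{equation}

\textit{Volume law across every bipartition} --We first bound the average EE, extending the second-moment estimates of Ref.~\cite{Vidmar} to finite temperature. We have $h(\lambda)\ge4\ln2\,\lambda(1-\lambda)$ and $\Tr M(1-M)=\sum_{x\in A,y\notin A}|\la x|P|y\ra|^2$. Each matrix element has variance $v/V$, so
\begin{equation}\label{volume}
\bar S_A\ge4v\ln2\,\frac{V_A(V-V_A)}{V}.
\end{equation}
The thermal entanglement Hamiltonian $\kappa=\ln[(M^{th})^{-1}-1]$ has norm at most $\ln(1/p_*)$, and
\begin{equation}\label{SD}
S_A^{th}-S_A=D_A-\Tr\kappa(M-M^{th}).
\end{equation}
The last term has mean zero, and $\E\Delta_A=vV_A^2/V$. Equation (\ref{DT}) thus gives
\begin{equation}\label{deficit}
2v\frac{V_A^2}V\le S_A^{th}-\bar S_A\le\frac{2v}{p_*}\frac{V_A^2}V .
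\end{equation}

We can now prove Eq.~(\ref{relative}). Passing to the complement, assume $0<V_A\le V/2$, so that $\bar S_A\ge2v\ln2\,V_A$. When Eqs.~(\ref{large}) and (\ref{small}) hold, $\Delta_A/V_A=O[(V_A+\ln^5V)/V]$. The last term of Eq.~(\ref{SD}) is at most $\ln(1/p_*)\sqrt{V_A\Delta_A}$ in modulus. Hence, with a constant $C'$ independent of $A$,
\begin{equation}
|S_A-\bar S_A|\le C'V_A\sqrt{\frac{V_A+\ln^5V}V}.
\end{equation}
This gives Eq.~(\ref{relative}) for $V_A\le\gamma V$, if $\gamma$ is a sufficiently small constant. For $\gamma V<V_A\le V/2$ it follows from Eq.~(\ref{main}) with $\varphi=h$. Raising $K$ by one absorbs the sum of the two failure probabilities.

Thus the bounds (\ref{volume}) and (\ref{deficit}) hold, up to $o(V_A)$, for the EE of a single typical eigenstate on every subsystem. In particular the EE per site is thermal if and only if $V_A/V\to0$.

We emphasize that $\bar S_A$ does depend on shape. What we have shown is that adapting the shape to the state gains nothing at leading order. For a simple illustration take $p_k=1/2$ and $L_1$ even, and let $A$ be the sites with even $x_1$. The eigenvalues of $M$ are the averages of $n_k$ over pairs of momenta differing by $\pi$ in the first component. So $\bar S_A=(V/4)\ln2$, which saturates Eq.~(\ref{volume}). The least entangled of all bisections of a typical eigenstate therefore has
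\begin{equation}
\min_{V_A=V/2}S_A=\big[\tfrac12+o(1)\big]\,\frac V2\ln2 .
\end{equation}
For half of a chain, the coefficient extrapolated numerically in Ref.~\cite{Vidmar} is $0.5378$ instead of $1/2$.

The results also apply to the microcanonical sampling of Ref.~\cite{LaiYang}. Group the eigenstates into shells of fixed particle number and unit energy width. On a shell of Gibbs weight at least $V^{-3}$, the uniform distribution is at most $e^{|\beta|}V^3$ times the Gibbs distribution. Since $K$ is arbitrary, Eqs.~(\ref{main}), (\ref{relative}), (\ref{large}) and (\ref{small}) hold on every such shell. There are only $O(V^2)$ shells, so the remaining ones have total weight $O(1/V)$.

\textit{Duality between the typical state and the typical partition} --Finally we derive (iii). Let $A$ contain each site independently with probability $\gamma\in(0,1)$, and write $\E_A$ for this average. The momenta form a periodic lattice with the same sides as the real one, and $\la x|k\ra$ is symmetric in the two integer labels. As $h(0)=0$, the duality gives $S_A=\Tr h(PRP)$. This is the EE of the dual problem, in which $A$ is an infinite-temperature eigenstate and the occupied momenta are the subsystem. Equations (\ref{relative}) and (\ref{volume}) then say that, for large $V$ and with probability at least $1-V^{-K}$ over $A$, \emph{every} eigenstate satisfies
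\begin{gather}
|S_A-\E_AS_A|\le\delta\,\E_AS_A,\nonumber\\
\E_AS_A\ge4\ln2\,\gamma(1-\gamma)\frac{N(V-N)}V,
\end{gather}
where $N$ is its particle number. Reference \cite{LaiYang} related the ground state with a fragmented partition to an excited state with a regular one. We see that a single random partition gives the volume law in the ground state and in all excited states at partial filling.

\textit{Conclusion} --We have proved that one typical free fermion eigenstate has the average entanglement entropy across all bipartitions simultaneously. Its subsystems are thermal in trace distance precisely for $V_A\ll\sqrt V$, and in entropy per site precisely for $V_A\ll V$, whatever their shape. The results concern plane-wave eigenstates of a single band, and do not cover superpositions of degenerate ones. We have not determined the rate of convergence in Eq.~(\ref{main}), or a closed form for the shape-dependent average $\bar S_A$.

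\end{document}
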